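\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\bR}{\mathbf R}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Partition functions and $\tau$-functions.]{Partition functions of massive
topological field theories and $\tau$-functions of KdV-type hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the partition function of an arbitrary massive 2D topological field
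theory coupled to gravity, in all genera and with descendants, through
$\tau$-functions of Barannikov's KdV-type hierarchies. For $g\geq2$ the genus $g$
term is one Taylor coefficient of the solution whose dressing transformation is
the $g$-th symmetric power of the dressing transformation of the theory. The
main step holds without semisimplicity: symmetric powers of cohomological field
theories commute with the action of Givental's group.
\end{abstract}
\maketitle

\section{Introduction}

Dressing of a semi-infinite variation of Hodge structures attaches a hierarchy
of Lax equations to every semisimple Frobenius manifold \cite{B}. At the end of
\cite{B} Barannikov announced formulas connecting $\tau$-functions of these
hierarchies with partition functions of massive (that is, semisimple) theories
coupled to gravity. Such formulas are known in genus zero (\cite{vdL},
\cite{FLS}) and in genus one (\cite{DZ1}). In higher genus the partition
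function is given by Givental's sum over graphs (\cite{G1}, \cite{T}), whose
vertices are the Witten--Kontsevich intersection numbers. It is a
$\tau$-function of the Dubrovin--Zhang hierarchy \cite{DZ2}, which is a
different hierarchy and is itself constructed from the genus expansion.

In this note we give the formula in every genus. Let $R(\hbar)$ be the dressing
transformation of a theory with Frobenius algebra $A$ and unit $e$. We let it
act on the Fock space generated by symbols $p_k(v)$, $k\geq1$, $v\in A$, by
\[
p_k(v)\longmapsto p_k\bigl(R(\hbar/k)v\bigr).
\]
In the basis of Schur functions of degree $g$ this is the initial datum of a
solution of a hierarchy from \cite{B}. Let $\Theta$ be the matrix of logarithmic
derivatives of its $\tau$-function (proposition \ref{tau}), and let $\bc$ be the
class of a transposition. We prove that along an explicit curve $u(s)$ in the
space of times
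\[
F_g=\frac{[s^{3g-2}]\,\bigl(\Theta\,\bc,\;p_g(e)\bigr)}{(3g-1)\,g^2(g^2-1)},
\qquad g\geq2 .
\]
This is theorem \ref{main}; theorem \ref{desc} adds the descendants. The right
hand side contains no graphs and no intersection numbers. It is computed from
$R$ by one Birkhoff factorization, or equivalently by one ordinary differential
equation.

The idea of reaching genus $g$ through covers of rational curves is due to
Costello \cite{C}. He expressed Gromov--Witten invariants of a variety through
genus zero invariants of its symmetric products, and raised the question of
reconstructing the latter. We use his idea in proposition \ref{weier}. The new
ingredient is theorem \ref{equiv}, which computes the symmetric powers of every
theory obtained by dressing. Symmetric powers of Frobenius algebras were studied
in \cite{LS}, \cite{K}, and field theories built from admissible covers in
\cite{JKK}. For the equivariant theory of $\CC^2$ the $R$-matrix of the symmetric
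products was found in \cite{PT}.

\subsection{Some notations:}

All vector spaces and cohomology classes are even. A Frobenius algebra $A$ is
finite-dimensional and commutative, with unit $e$ and pairing $\eta$; its
elements are identified with operators of multiplication. We write
$\eta^{-1}\in A\otimes A$ for the inverse pairing and $B^*$ for the adjoint of
$B$. The parts of a Laurent series $v$ in $\hbar$ are denoted by $v_{<0}$ and
$v_{\geq0}$, and $[s^k]$ means the coefficient of $s^k$. A \emph{loop} is a
series $R\in Id+\hbar\End(A)[[\hbar]]$. It is \emph{symplectic} if
$R(-\hbar)^*R(\hbar)=Id$.

\section{Dressing and $\tau$-functions.}\label{sdress}

We recall the hierarchy in a form which makes sense for any Frobenius algebra.
Let $R$ be a loop. Let $G(x,\hbar)$ be a formal series in variables $x$ with
constant term $Id$ and all other coefficients in
$\hbar^{-1}\End(A)[\hbar^{-1}]$. Solving order by order in $x$ one finds a unique
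factorization
\begin{equation}\label{fact}
S\,R=P\,G,\qquad S=Id+\hbar^{-1}\Theta+O(\hbar^{-2}),\qquad
P=P_0+\hbar P_1+\dots
\end{equation}
with $S=Id$ and $P=R$ at $x=0$.

The basic case is $G=\exp\sum_{r\geq1}\hbar^{-r}x_r$ with $x_r\in A$. If
$\partial$ is the derivative in $x_r$ along $b\in A$, then (\ref{fact}) gives
\[
\partial S\,S^{-1}=(P\,b\hbar^{-r}P^{-1})_{<0},\qquad
\partial P\,P^{-1}=-(P\,b\hbar^{-r}P^{-1})_{\geq0}.
\]
For the first times $u=x_1$ this reads
\begin{equation}\label{first}
d\Theta=P_0\,du\,P_0^{-1},\qquad \hbar\,dP=d\Theta\,P-P\,du .
\end{equation}
Let $\partial_a$ be the derivative in $u$ along $a\in A$. The operators
$L_a=\partial_a-\hbar^{-1}\partial_a\Theta$ commute and satisfy
\[
P^{-1}L_aP=\partial_a-\hbar^{-1}a,\qquad
\partial L_a=[(P\,b\hbar^{-r}P^{-1})_{<0},L_a].
\]
For $A=\CC^n$ these are the Lax equations of \cite[\S5]{B}, and $P$ is the
dressing transformation. The corresponding semi-infinite subspaces are
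$RG^{-1}H_+=S^{-1}H_+$, where $H_+=A[[\hbar]]$.

Let $\sT(f)$ be the operator $v\mapsto(fv)_{\geq0}$ on $H_+$. The
$\tau$-function (cf.\ \cite{SW}) is
\[
\tau(R;x)=\det\bigl(\sT(G)\,\sT(R^{-1})\,\sT(RG^{-1})\bigr).
\]
Modulo terms of any fixed order in $x$ this operator is the identity on
$\hbar^KH_+$ for large $K$, so the determinant is defined.

\begin{proposition}\label{tau}
For any $B\in\End(A)$
\[
\tr(B\Theta)=-\frac{\partial}{\partial y}\Big|_{y=0}
\log\tau\bigl((Id+y\hbar B)R;x\bigr).
\]
\end{proposition}

\begin{proof}
Put $f=RG^{-1}=S^{-1}P$. The derivative of $\log\tau$ is the trace of the finite
rank operator $\bigl(\sT(\hbar Bf)-\hbar B\,\sT(f)\bigr)\sT(f)^{-1}$. The first
factor sends $v$ to $(\hbar B(fv)_{<0})_{\geq0}$, which lies in $A\subset H_+$.
So the trace can be computed on $A$. We have $\sT(f)^{-1}=P^{-1}\sT(S)$. Hence for
$v\in A$ we get $f\,\sT(f)^{-1}v=S^{-1}v=v-\hbar^{-1}\Theta v+\dots$, and the
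operator restricts to $-B\Theta$ on $A$.
\end{proof}

\section{Coupling to gravity.}

We recall the facts on cohomological field theories that we need; see
\cite[\S2]{PPZ}. Let $\pi:\Mb_{g,m+1}\to\Mb_{g,m}$ be the universal curve. Let
$\iota:\mathcal N\to\Mb_{g,m}$ be the stack of curves with a chosen node and an
ordering of its two branches. It is the disjoint union of $\Mb_{g-1,m+2}$ and of
products of two moduli spaces. We write $\psi',\psi''$ for the cotangent classes
of the two branches.

A \emph{theory} on $(A,\eta,e)$ is a collection of multilinear $S_m$-equivariant
maps $\Omega_{g,m}:A^m\to H^*(\Mb_{g,m})$ such that
\[
\iota^*\Omega(\bv)=\Omega(\bv,\eta^{-1}),\qquad
\pi^*\Omega(\bv)=\Omega(\bv,e),\qquad \Omega_{0,3}(v,w,e)=\eta(v,w).
\]
Here $\bv=(v_1,\dots,v_m)$, and on disconnected curves $\Omega$ means the product
over components. Its potentials are
\[
F_g(\sigma)=\sum_m\frac1{m!}\int_{\Mb_{g,m}}\Omega(\sigma,\dots,\sigma),
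\qquad\sigma\in A .
\]
A theory with values in $H^0$ is the same thing as a Frobenius algebra; we denote
it by $\omega$.

For $Y\in\hbar^2A[[\hbar]]$ the translation $Y*\Omega$ is the sum over $k$ of the
push-forwards of $\frac1{k!}\Omega(\bv,Y(\psi_{m+1}),\dots,Y(\psi_{m+k}))$. For a
symplectic loop $R$ let $\widehat R\,\Omega$ be the sum over stable graphs with
$\Omega$ at the vertices, $R^{-1}(\psi)$ on the legs, and
\[
\frac{\eta^{-1}-(R^{-1}(\psi')\otimes R^{-1}(\psi''))\,\eta^{-1}}{\psi'+\psi''}
\]
on the edges. Then $R.\Omega=\widehat R(Y_R*\Omega)$, where
$Y_R=\hbar(e-R^{-1}e)$, defines a left action of symplectic loops on theories.
By Teleman's theorem \cite{T}, every theory with semisimple algebra is of the
form $R.\omega$.

Write $R=\exp r$ and $\Omega_\varepsilon=\exp(\varepsilon r).\Omega$. Each class
of $\Omega_\varepsilon$ is polynomial in $\varepsilon$, and the definition gives
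\begin{multline}\label{var}
\frac{d}{d\varepsilon}\Omega_\varepsilon(\bv)=
-\sum_i\Omega_\varepsilon(\dots,r(\psi_i)v_i,\dots)
+\pi_*\Omega_\varepsilon\bigl(\bv,\psi_{m+1}r(\psi_{m+1})e\bigr)\\
+\tfrac12\,\iota_*\Omega_\varepsilon\bigl(\bv,E_r(\psi',\psi'')\bigr),
\end{multline}
where
\[
E_r(x,y)=\frac{(r(x)\otimes1+1\otimes r(y))\,\eta^{-1}}{x+y}.
\]
By the Leibniz rule (\ref{var}) also holds on disconnected curves.

The genus zero part of a theory is recorded by the operator $S^\Omega_t$,
$t\in A$:
\[
\eta(S^\Omega_tv,w)=\eta(v,w)+\sum_{m\geq1}\frac1{m!}\int_{\Mb_{0,m+2}}
\frac{\Omega(v,w,t,\dots,t)}{\hbar-\psi_1}.
\]
Its coefficient of $\hbar^{-1}$ is the Hessian of $F_0$ at $t$, and this
coefficient sends $e$ to $t$. For a Frobenius algebra $S^\omega_t=\exp(t/\hbar)$.

\begin{proposition}[Givental]\label{zero}
Take $G=S^\Omega_u$ in (\ref{fact}), with $R$ symplectic. Then $\Theta(u)$ is the
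Hessian of the genus zero potential of $R.\Omega$ at the point $t=\Theta(u)e$.
\end{proposition}

\begin{proof}
The subspaces $(S^\Omega_u)^{-1}H_+$ are the tangent spaces to the Lagrangian cone
of $\Omega$, and the cone of $R.\Omega$ is the image of this cone under $R$
(\cite{G2}; see also \cite{FLS}). Therefore
$R\,(S^\Omega_u)^{-1}H_+=(S_t^{R.\Omega})^{-1}H_+$ for some $t=t(u)$. By uniqueness
of (\ref{fact}) we have $S=S_t^{R.\Omega}$.
\end{proof}

\section{Symmetric powers.}

Let $\FF=\oplus_N\FF_N$ be the polynomial ring in symbols $p_k(v)$, $k\geq1$, which
are linear in $v\in A$ and have degree $k$. Distinct $k$ are orthogonal and
$(p_k(v),p_k(w))=k\,\eta(v,w)$. The pairing of two monomials is the sum, over
bijections between their factors, of the products of these numbers. The inverse
pairing on $\FF_N$ is
\begin{equation}\label{inv}
\sum_{\nu}\frac1{l!\,k_1\cdots k_l}\prod_{j=1}^l(p_{k_j}\otimes p_{k_j})(\eta^{-1}),
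\end{equation}
where $\nu=(k_1,\dots,k_l)$ runs over sequences of positive integers with sum $N$.
We put
\[
\be=\exp p_1(e),\qquad \bc=\tfrac12\,p_2(e)\,\be .
\]
When we work in $\FF_N$, such a series stands for its component of degree $N$.

\subsection{Admissible covers.}

Let $\bx=(x_1,\dots,x_m)$ be monomials $x_i=\prod_jp_{k_{ij}}(v_{ij})$ in $\FF_N$.
Let $\cH$ be the stack of degree $N$ admissible covers $C\to B$ of stable
$m$-pointed curves of genus $h$. The curve $C$ may be disconnected. The points
over the $i$-th marked point are labelled and have ramification indices $k_{ij}$,
and there is no other ramification away from the nodes.

We use the smooth version of this stack, given by twisted stable maps to $BS_N$
\cite{ACV}. It is a smooth proper Deligne--Mumford stack, and the map
$b:\cH\to\Mb_{h,m}$ is flat with finite fibres. Suppose that the nodes of $C$ over
a node of $B$ have ramification indices $k_1,\dots,k_l$, with least common
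multiple $M$. Then there is a local coordinate $\xi$ on $\cH$ such that the
smoothing parameters are
\begin{equation}\label{local}
\xi^M\ \text{ for the node of }B,\qquad
\xi^{M/k_j}\ \text{ for the $j$-th node of }C .
\end{equation}

We mark on $C$ \emph{all} points lying over the marked points of $B$. Then the
logarithmic canonical bundle of $C$ is the pull-back of that of $B$. So $C$ is
stable, and we get a map $\phi$ from $\cH$ to the moduli stack of possibly
disconnected stable curves. At a marked point, or at a branch of a node, with
ramification index $k$ we have
\begin{equation}\label{psi}
\phi^*\psi=k^{-1}\,b^*\psi .
\end{equation}
For a theory $\Omega$ put $\bv=(v_{ij})$, $\kappa=\prod k_{ij}$ and define
\begin{equation}\label{def}
\Omega^{[N]}_{h,m}(\bx)=\kappa\; b_*\phi^*\Omega(\bv).
\end{equation}

For $\nu=(k_1,\dots,k_l)$ let $b_\nu:\cH_\nu\to\mathcal N$ be the stack of covers of
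the curve normalized at the chosen node, with labelled ramification $\nu$ over
both new points. Gluing the points with equal labels gives a map $\phi_\nu$ to the
moduli stack of the curves $C$. Choosing the $j$-th glued node gives a lift
$\phi_{\nu,j}$ of $\phi_\nu$ to the stack $\mathcal N$ of the curves $C$. Put
$c_\nu=k_1\cdots k_l/l!$.

\begin{lemma}\label{nodes}
For cohomology classes $\gamma$ on the moduli stack of the curves $C$ and $\beta$ on
its stack $\mathcal N$,
\begin{align}
\iota^*b_*\phi^*\gamma&=\sum_\nu c_\nu\,b_{\nu*}\phi_\nu^*\gamma,\label{pull}\\
b_*\phi^*\iota_*\beta&=\iota_*\sum_\nu c_\nu\sum_{j=1}^l\frac1{k_j}\,
b_{\nu*}\phi_{\nu,j}^*\beta.\label{push}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the reduced stack of covers in $\cH$ with a chosen node of $B$
and an ordering of its branches. Locally it is the divisor $\xi=0$. Let
$\mathcal K$ be the stack of covers of the normalized curve, together with a
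bijection between the two new fibres which preserves ramification indices. The
union of the $\cH_\nu$ with given $l$ is an $S_l$-torsor over the corresponding
part of $\mathcal K$.

Normalization gives a map $\mathcal D\to\mathcal K$ of degree $k_1\cdots k_l/M$.
Indeed, on the twisted curve the two fibres are $\mu_M$-sets with orbits of
lengths $k_j$. Once the orbits are matched, these sets can be identified in
$k_1\cdots k_l$ ways, and the twisted node has $M$ automorphisms over its coarse
curve. Thus $M[\mathcal D]$ and $\sum c_\nu[\cH_\nu]$ have the same image in
$\mathcal K$.

By (\ref{local}), the fibre product of $b$ and $\iota$ has the expected dimension
and its cycle is $M[\mathcal D]$. The map to $\mathcal N$ and the glued curve $C$
are both defined on $\mathcal K$. This proves (\ref{pull}).

Every node of $C$ lies over a node of $B$, and an ordering of the branches of one
determines an ordering for the other. Let $\mathcal D'\to\mathcal D$ be the \'etale
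cover given by choosing a node of $C$ over the chosen node; it is pulled back
from $\mathcal K$. By (\ref{local}), the fibre product of $\phi$ and $\iota$ has the
expected dimension and its cycle is $(M/k)[\mathcal D']$, where $k$ is the
ramification index of the chosen node of $C$. This is $1/k$ times the pull-back
of $M[\mathcal D]$, which proves (\ref{push}).
\end{proof}

Let $\rho:\mathcal C\to\cH$ be the universal curve $C$. A point of $C$ and its image
in $B$ give a map $\phi^+$ from $\mathcal C$ to the moduli stack of curves with one
more marked point, and a map $q:\mathcal C\to\Mb_{h,m+1}$. We have $\pi q=b\rho$.

\begin{lemma}\label{point}
The $\psi$-class of the new point pulls back under $\phi^+$ to $q^*\psi_{m+1}$. For
$v\in A$
\[
\Omega^{[N]}_{h,m+1}\bigl(\bx,p_1(v)\be\bigr)=\kappa\;q_*\phi^{+*}\Omega(\bv,v).
\]
\end{lemma}

\begin{proof}
The two $\psi$-classes are the first Chern classes of the relative logarithmic
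canonical bundles of $C$ and $B$. This gives the first statement. In $\FF_N$ we
have $p_1(v)\be=p_1(v)p_1(e)^{N-1}/(N-1)!$. Consider the stack of covers with $N$
labelled unramified points over a new marked point. It maps to $\mathcal C$, by
forgetting the last $N-1$ of these points, with degree $(N-1)!$. By the unit
axiom $\Omega(\bv,v,e,\dots,e)$ is the pull-back of $\Omega(\bv,v)$.
\end{proof}

\begin{proposition}
$\Omega^{[N]}$ is a theory on $\FF_N$ with unit $\be$.
\end{proposition}

\begin{proof}
Apply (\ref{pull}) to $\gamma=\Omega(\bv)$. The class $\phi_\nu^*\gamma$ is obtained
by inserting $\eta^{-1}$ at each of the $l$ nodes. On the other hand, inserting
(\ref{inv}) into (\ref{def}) gives the same classes with coefficients
$(k_1\cdots k_l)^2/(l!\,k_1\cdots k_l)=c_\nu$. This is the gluing axiom.

Take $v=e$ in lemma \ref{point}. The left hand side is $N\Omega^{[N]}(\bx,\be)$.
The right hand side is $N\pi^*\Omega^{[N]}(\bx)$, because $\mathcal C$ has degree $N$
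over the universal curve $B$.

Finally, a cover of $\mathbb P^1$ branched over two points is a union of covers
$z\mapsto z^k$. Each has $k$ automorphisms and contributes
$k^2\cdot k^{-1}\eta(v,w)$. Hence $\Omega^{[N]}_{0,3}(x_1,x_2,\be)=(x_1,x_2)$.
\end{proof}

\subsection{Schur functions.}

Since $b$ has finite fibres, $\omega^{[N]}$ takes values in $H^0$. So $\FF_N$ is a
Frobenius algebra.

Suppose $A$ is semisimple. Choose an orthonormal basis $e_1,\dots,e_n$ with
$e_ie_j=\delta_{ij}\theta_i^{-1}e_i$, so that $e=\sum\theta_ie_i$. For an $n$-tuple
of partitions $\lambda=(\lambda^1,\dots,\lambda^n)$ let $s_\lambda$ be the product of
the Schur functions $s_{\lambda^i}$, the $i$-th one written in the power sums
$p_k(e_i)$. The $s_\lambda$ form an orthonormal basis of $\FF$.

\begin{proposition}\label{schur}
If $A$ is semisimple, the operators of multiplication in the Frobenius algebra
$\FF_N$ are exactly the operators which are diagonal in the basis $s_\lambda$.
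\end{proposition}

\begin{proof}
We have $\omega_{g,m}(e_i,\dots,e_i)=\theta_i^{2-2g-m}$, and mixed insertions give
zero. So a cover of the three-pointed sphere which contributes to
$\omega^{[N]}_{0,3}$ is a disjoint union of $n$ covers. The $i$-th of them has some
degree $N_i$ and weight $\theta_i^{-N_i}$. The Frobenius character formula for the
number of covers now gives
\[
\omega^{[N]}_{0,3}(s_\lambda,s_\mu,s_\nu)=\delta_{\lambda\mu}\delta_{\lambda\nu}
\prod_i\frac{|\lambda^i|!}{\theta_i^{|\lambda^i|}\dim\lambda^i}.\qedhere
\]
\end{proof}

Thus for a massive theory the hierarchy of section \ref{sdress} attached to
$\FF_N$ is the hierarchy of \cite{B}. Its matrices are indexed by $n$-tuples of
partitions of total size $N$.

\section{Symmetric powers commute with dressing.}

For a loop $R$ let $\bR(\hbar)$ be the automorphism of the polynomial ring
$\FF[[\hbar]]$ given by
\[
\bR(\hbar)\,p_k(v)=p_k\bigl(R(\hbar/k)v\bigr).
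\]
It restricts to a loop on every $\FF_N$, which is symplectic if $R$ is.

\begin{theorem}\label{equiv}
For every theory $\Omega$, semisimple or not, and every symplectic loop $R$,
\[
(R.\Omega)^{[N]}=\bR.\Omega^{[N]}.
\]
\end{theorem}

\begin{proof}
Write $R=\exp r$. Then $\bR=\exp\br$, where $\br(\hbar)$ is the derivation
$p_k(v)\mapsto p_k(r(\hbar/k)v)$. We show that $(\Omega_\varepsilon)^{[N]}$ satisfies
(\ref{var}) with $\br$ in place of $r$. This suffices, since (\ref{var}) determines
the Taylor coefficients in $\varepsilon$ recursively. We apply $\kappa\,b_*\phi^*$ to
each of the three terms of (\ref{var}) on the curves $C$.

By (\ref{psi}), the first term replaces one $v_{ij}$ by $-r(\psi_i/k_{ij})v_{ij}$.
The sum over $j$ replaces $x_i$ by $-\br(\psi_i)x_i$.

For the second term we use flat base change, the identity $b\rho=\pi q$ and lemma
\ref{point}. With $\psi=\psi_{m+1}$ we get
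\[
\pi_*(\Omega_\varepsilon)^{[N]}\bigl(\bx,\ \psi\,p_1(r(\psi)e)\,\be\bigr).
\]
This has the required form, because $p_1(r(\psi)e)\be=\br(\psi)\be$.

For the third term we use (\ref{push}) with
$\beta=\Omega_\varepsilon(\bv,E_r)$. Let $\psi',\psi''$ now refer to the node of $B$.
By (\ref{psi}) and the gluing axiom, $\phi_{\nu,j}^*\beta$ has the insertion
$E_r(\psi'/k_j,\psi''/k_j)$ at the $j$-th node and $\eta^{-1}$ at the other $l-1$
nodes. The factor $1/k_j$ in (\ref{push}) makes the denominator independent of $j$:
\[
\frac1{k_j}\,E_r\Bigl(\frac{\psi'}{k_j},\frac{\psi''}{k_j}\Bigr)=
\frac{\bigl(r(\psi'/k_j)\otimes1+1\otimes r(\psi''/k_j)\bigr)\eta^{-1}}{\psi'+\psi''}.
\]
The sum of the numerators over $j$ and $\nu$ is the result of applying the
derivation $\br(\psi')\otimes1+1\otimes\br(\psi'')$ to (\ref{inv}). So the third term
becomes $\frac12\iota_*(\Omega_\varepsilon)^{[N]}(\bx,E_{\br}(\psi',\psi''))$.
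\end{proof}

\section{Partition function.}

\begin{proposition}\label{weier}
Let $\Omega$ be a theory, and let $\Theta$ be the Hessian of the genus zero
potential of $\Omega^{[N]}$ at the point $p_1(\sigma)\be+s\,\bc$. Then
\begin{align}
F_g(\sigma)&=\frac{[s^{3g-2}]\,\bigl(\Theta\,\bc,\,p_g(e)\bigr)}
{(3g-1)\,g^2(g^2-1)},&&N=g\geq2,\label{Fg}\\
\partial_vF_g(\sigma)&=\frac{[s^{3g-1}]\,\bigl(\Theta\,\bc,\,p_{g+1}(v)\bigr)}
{3g(g+1)},&&N=g+1\geq2.\label{dFg}
\end{align}
\end{proposition}

\begin{proof}
Put $d=2g+N-1$. Consider the integral of $\Omega^{[N]}_{0,1+d+m}$ with one
insertion $p_N(v)$, $d$ insertions $\bc$ and $m$ insertions $p_1(\sigma)\be$. Let
$\cH'$ be the stack of covers of rational curves with a point $x$ of total
ramification, $d$ ordered simple branch points, and $m$ further points with one
chosen preimage each. These covers are connected of genus $g$, and
$\dim\cH'=2g+N-3+m$. By (\ref{def}) and the unit axiom, the integral equals $N$
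times the integral over $\cH'$ of the pull-back of
$\Omega_{g,1+m}(v,\sigma,\dots,\sigma)$.

Let $N=g$ and $v=e$. Then the class is pulled back from $\Mb_{g,m}$, and
$\dim\cH'=\dim\Mb_{g,m}$. So we only need the degree of $\cH'\to\Mb_{g,m}$. The
boundary of $\cH'$ has smaller dimension and does not contribute. The point $x$
must be a Weierstrass point. A general curve has $g^3-g$ of these, and at each of
them $|gx|$ is a pencil without base points \cite[Ch.~2, \S4]{GH}. This pencil has
$d$ distinct simple branch points besides the image of $x$, since covers with
fewer branch points depend on fewer than $3g-3$ parameters. So the degree is
$d!\,(g^3-g)$, where $d=3g-1$. Dividing by $(d-1)!\,m!$ and summing over $m$ we get
\[
[s^{d-1}]\,\bigl(\Theta\,\bc,p_g(e)\bigr)=d\,g\,(g^3-g)\,F_g(\sigma).
\]

Let $N=g+1$, which is the degree used in \cite{C}. Then $d=3g$ and
$\dim\cH'=\dim\Mb_{g,1+m}$. For a general pointed curve $|(g+1)x|$ is a pencil
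without base points, and its remaining branching is simple by the same count of
parameters. So the degree is $d!$, and (\ref{dFg}) follows.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega=R.\omega$, where $A$ is any Frobenius algebra; for example, let $\Omega$ be
any massive theory. Let $\tau$ be the $\tau$-function of the hierarchy attached to
the algebra $\FF_N$, restricted to the first times $u\in\FF_N$. Define $\Theta(u)$ by
\[
\tr\bigl(B\,\Theta(u)\bigr)=-\frac{\partial}{\partial y}\Big|_{y=0}
\log\tau\bigl((Id+y\hbar B)\bR;u\bigr),\qquad B\in\End(\FF_N).
\]
Then the equation
\begin{equation}\label{curve}
\Theta(u)\,\be=p_1(\sigma)\,\be+s\,\bc
\end{equation}
has a unique formal solution $u(\sigma,s)$ vanishing at the origin. The potentials
of $\Omega$ are given by (\ref{Fg}) and (\ref{dFg}) with $\Theta=\Theta(u(\sigma,s))$.

The same is true for $\Omega=R.\Omega'$, where $\Omega'$ is an arbitrary theory, if in
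the definition of $\tau$ one replaces $G=\exp(u/\hbar)$ by $G=S_u^{\Omega'^{[N]}}$.
\end{theorem}

\begin{proof}
The first statement is the case $\Omega'=\omega$ of the second. By proposition
\ref{tau}, $\Theta(u)$ is the matrix which appears in the factorization
(\ref{fact}) for the loop $\bR$. We have $\Theta(u)\be=u+O(u^2)$, so (\ref{curve}) has
a unique solution. By proposition \ref{zero}, $\Theta(u(\sigma,s))$ is the Hessian of
the genus zero potential of $\bR.\Omega'^{[N]}$ at $p_1(\sigma)\be+s\bc$. By theorem
\ref{equiv} this theory is $\Omega^{[N]}$. It remains to apply proposition
\ref{weier}.
\end{proof}

\subsection{A single flow.}

For a massive theory the equation (\ref{curve}) can be eliminated. On the space of
series $P=\sum\hbar^kP_k$ with coefficients in $\End(\FF_g)$ consider the vector
field
\[
DP_k=P_0UP_0^{-1}P_{k+1}-P_{k+1}U,\qquad
Us_\lambda=\frac{(P_0^{-1}\bc,s_\lambda)}{(P_0^{-1}\be,s_\lambda)}\,s_\lambda .
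\]
The denominators do not vanish at $P_0=Id$.

\begin{corollary}
For a massive theory $R.\omega$ and $g\geq2$,
\[
\int_{\Mb_g}R.\omega=\frac{D^{3g-3}\bigl(P_0UP_0^{-1}\bc,\ p_g(e)\bigr)\big|_{P=\bR}}
{(3g-1)!\;g^2(g^2-1)}.
\]
\end{corollary}

\begin{proof}
Put $\sigma=0$ and differentiate (\ref{curve}) in $s$. By (\ref{first}) we get
$(du/ds)P_0^{-1}\be=P_0^{-1}\bc$. Hence $du/ds=U$ by proposition \ref{schur}. Now
(\ref{first}) gives $dP/ds=DP$ and $d\Theta/ds=P_0UP_0^{-1}$. Apply (\ref{Fg}).
\end{proof}

\subsection{Descendants.}

For $t(\hbar)=\sum_{k\geq0}t_k\hbar^k$ with formal coefficients $t_k\in A$ put
\[
\mathcal F_g(t)=\sum_m\frac1{m!}\int_{\Mb_{g,m}}
\Omega\bigl(t(\psi_1),\dots,t(\psi_m)\bigr).
\]
This is the genus $g$ term of the logarithm of the partition function. In
Gromov--Witten theory it is the ancestor potential; for $g\geq2$ the descendant
potential differs from it by an affine change of variables \cite{G1}. We show that
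the variables $t_k$, $k\geq1$, can be traded for one additional idempotent.

Let $\Omega=R.\omega$. Put $f_0=e-t_1$ and $z(\hbar)=\sum_{k\geq2}t_k\hbar^{k-1}$. Let
$A'$ be the space $A$ with the same pairing and the product $(v,w)\mapsto vw/f_0$.
Let $A_\varepsilon=A'\oplus\CC e_0$ be the direct sum of Frobenius algebras in which
$\eta(e_0,e_0)=1$ and $e_0^2=\varepsilon e_0$. Its unit is
$f_0+\varepsilon^{-1}e_0$, and it is semisimple if $A$ is. Define
\[
Z(\hbar)e_0=z(\hbar),\qquad Z(\hbar)v=-\eta(z(-\hbar),v)\,e_0\quad(v\in A).
\]
Then $Z(-\hbar)^*=-Z(\hbar)$, so $R_\varepsilon=\exp(\varepsilon Z)(R\oplus1)$ is a
symplectic loop. Here the scalars are extended to
$\CC[\varepsilon^{\pm1}][[t_1,t_2,\dots]]$, which affects none of the arguments above.

\begin{theorem}\label{desc}
Let $g\geq2$. Let $F_g^\varepsilon(\sigma)$ be the series which theorem \ref{main}
produces from the $\tau$-functions attached to $(A_\varepsilon,R_\varepsilon)$. For
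$\sigma\in A$ its coefficients are polynomial in $\varepsilon$, and
\[
\mathcal F_g(t)=F_g^\varepsilon(t_0)\big|_{\varepsilon=0}.
\]
For $g=1$ the same holds for the first derivatives in $t_0$.
\end{theorem}

\begin{proof}
Put $t_+=t-t_0$. By definition $\mathcal F_g(t)$ is the potential of $t_+*\Omega$ at
$t_0$. Translations compose additively, and
$Y*\widehat R\,\Omega=\widehat R\bigl((R^{-1}Y)*\Omega\bigr)$ \cite[\S2]{PPZ}. The proofs
of these two rules use only $Y(0)=0$. So they remain valid when the coefficient of
$\hbar$ in $Y$ is a formal variable. Put $f=R^{-1}(f_0-z)$. Then
\[
Y_R+R^{-1}t_+=\hbar(e-f)=\hbar t_1+\hbar(f_0-f).
\]
By the dilaton equation, translation by $\hbar t_1$ inserts $f_0^{\,2-2g-m}$ into
$\omega_{g,m}$. The result is the theory $\omega'$ of the algebra $A'$. Therefore
\begin{equation}\label{target}
t_+*\Omega=\widehat R\bigl(\hbar(f_0-f)*\omega'\bigr).
\end{equation}

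By theorem \ref{main}, $F_g^\varepsilon$ is the potential of
$R_\varepsilon.\omega_\varepsilon$, where $\omega_\varepsilon$ is the theory of
$A_\varepsilon$. We have $R_\varepsilon=(R\oplus1)+O(\varepsilon)$ and
\[
R_\varepsilon^{-1}(f_0+\varepsilon^{-1}e_0)=\varepsilon^{-1}e_0+f+O(\varepsilon),
\qquad\text{so}\qquad Y_{R_\varepsilon}=\hbar(f_0-f)+O(\varepsilon).
\]
Moreover $\omega_\varepsilon$ equals $\omega'$ on $A$, vanishes on mixed insertions, and
equals $\varepsilon^{2g-2+m}$ on $(e_0,\dots,e_0)$. So each class of
$R_\varepsilon.\omega_\varepsilon$ with insertions from $A$ is polynomial in
$\varepsilon$, and at $\varepsilon=0$ it equals the corresponding class of
(\ref{target}).
\end{proof}

In genus one the missing constant is
$\mathcal F_1|_{t_0=0}=-\frac1{24}\log\det(e-t_1)$. This follows from the dimension
of $\Mb_{1,m}$ and the dilaton equation.

\subsection{An example.}

Take $A=\CC$ and $R=\exp(a\hbar)$. By (\ref{var}) and Mumford's formula for
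$\lambda_1$ we have $R.\omega=\exp(12a\lambda_1)$. On $\FF_2$ the loop $\bR$ multiplies
$p_1^2$ by $\exp(2a\hbar)$ and $p_2$ by $\exp(a\hbar/2)$. In the Schur basis it is a
scalar multiple of $\exp(\frac34a\hbar J)$, where
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
K=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Write $u=xK+x'Id$ and $P=P_0Q$, $Q=Id+\hbar Q_1+\dots$ Then (\ref{first}) becomes
\[
\partial_xQ=\hbar^{-1}[K,Q]-[K,Q_1]\,Q,\qquad P_0^{-1}\partial_xP_0=[K,Q_1].
\]
The off-diagonal entry of $Q_1$ is $\frac34a-\frac98a^3x^2+\dots$ Hence
\[
d\Theta=(K\cos\alpha-J\sin\alpha)\,dx+dx',\qquad \alpha=3ax-\tfrac32a^3x^3+\dots
\]
For $\sigma=0$ equation (\ref{curve}) gives $s=\int_0^x\cos\alpha\,dx$ and
\[
(\Theta\,\bc,p_2)=2\int_0^x\sin\alpha\,dx=3a\,s^2+6a^3s^4+\dots
\]
Formulas (\ref{dFg}) and (\ref{Fg}) return the known values
$\int_{\Mb_{1,1}}\lambda_1=\frac1{24}$ and $\int_{\Mb_2}\lambda_1^3=\frac1{2880}$.

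\section{Concluding remarks.}

The partition function is not identified here with one $\tau$-function of fixed
rank. All genera come from the single loop $\bR$ on the Fock space, but genus $g$
is read off in degree $g$, so the size of the matrices grows with the genus.

Without semisimplicity theorem \ref{main} is a closed formula for the theories
$R.\omega$. For other theories it shows that, on potentials, Givental's quantized
action of a loop is the classical dressing of the semi-infinite subspaces attached
to the symmetric powers. It computes the potentials on a whole orbit of Givental's
group from the genus zero data of the symmetric powers of one theory in that
orbit. We do not know how to find these data for an arbitrary non-semisimple
Gromov--Witten theory.

\end{document}
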